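# Proof of chaos and of broken time-reversal symmetry for the non-resonantly driven H atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hydrogen atom in a static electric field and a non-resonant, elliptically polarized microwave field is considered at the lowest order in each field. We prove the two properties to which its Gaussian unitary level statistics are attributed. The secular motion contains Smale horseshoes for an explicit set of frequencies and ellipticities, and for any direction of a sufficiently weak static field. This set reaches every non-resonant scaled frequency outside a discrete set and the interval (1.39, 1.49). For every principal quantum number $n_0\ge3$ and all but isolated frequencies, anti-unitary symmetries, hidden ones included, exist only in the geometrically evident field configurations.

According to the conjecture of Bohigas, Giannoni and Schmit [1], the levels of a quantum system follow the Gaussian unitary ensemble (GUE) when its classical motion is chaotic and it has no anti-unitary symmetry. The second condition is hard to meet in an atom, since uniform static fields always leave time reversal combined with a reflection intact.

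Sacha, Zakrzewski and Delande [2] met it by combining a static electric field with resonant, elliptically polarized microwaves. Sacha [3] extended this to non-resonant driving, and found chaos and GUE statistics numerically at one frequency and one ellipticity. Later work reached symplectic statistics with two microwave fields and fine structure [4], and GUE statistics for Rydberg excitons [5]. The evidence for chaos in the atomic studies [2–4] comes from Poincaré sections. Their symmetry arguments concern time reversal combined with spatial operations, although the Coulomb problem has a larger, hidden symmetry group.

In this paper both conditions are proved for the effective Hamiltonian of Ref. [3]. We obtain the secular Hamiltonian of nearly circular orbits in closed form at arbitrary frequency and show that its separatrices split. This establishes the suggestion of Ref. [3] that intra-manifold chaos occurs throughout the frequency domain, apart from the exceptions listed below. We then determine when the quantum Hamiltonian has any anti-unitary symmetry at all. The step from these two properties to GUE statistics is the conjecture of Ref. [1], which we do not prove.

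In atomic units the Hamiltonian is
$$
H=H_{at}+F\,\mathrm{Re}\,(\boldsymbol\epsilon\cdot\mathbf r\,e^{-i\omega t})+\mathbf E\cdot\mathbf r,\qquad H_{at}=\frac{\mathbf p^2}{2}-\frac1r,\qquad \boldsymbol\epsilon=(1,i\alpha,0).\tag{1}
$$
We write $S=\mathrm{diag}(1,\alpha^2,0)$, $s=1+\alpha^2$ and $\beta^2=1-\alpha^2$. Let $P$ project on the $n_0$ manifold, and let $G(\omega)=(\omega-1/2n_0^2-H_{at})^{-1}$. Up to a constant, the quantum effective Hamiltonian is the sum of
$$
H^{(1)}=P\,\mathbf E\cdot\mathbf r\,P,\qquad
H^{(2)}=\frac{F^2}{4}P\left[\bar{\boldsymbol\epsilon}\cdot\mathbf r\,G(\omega)\,\boldsymbol\epsilon\cdot\mathbf r+\boldsymbol\epsilon\cdot\mathbf r\,G(-\omega)\,\bar{\boldsymbol\epsilon}\cdot\mathbf r\right]P.\tag{2}
$$

We begin with its classical counterpart, in the scaled variables $\omega_0=n_0^3\omega$, $F_0=n_0^4F$ and $\mathbf E_0=n_0^4\mathbf E$. A frequency is called non-resonant if $2\omega_0$ is not an integer, which also excludes two-photon resonances. Let $(J,\Theta)$ be the principal action and its angle. Expand $\boldsymbol\epsilon\cdot\mathbf r=\sum_kW_k$ with $W_k\propto e^{ik\Theta}$, and put $D_k=\omega_0-k/J^3$. The Lie method used in Ref. [3] has the generating function $(F_0/2)\sum_kW_ke^{-i\omega_0t}/(iD_k)+\text{c.c.}$ It gives, at $J=1$,
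$$
H_0^{eff}=-\frac12-\frac32\,\mathbf E_0\cdot\mathbf A+\frac{F_0^2}{4}\mathcal K,\qquad \mathcal K=\sum_k i\{\bar W_k,\,W_k/D_k\}.\tag{3}
$$
Here $\mathbf A$ is the Runge–Lenz vector, whose length is the eccentricity $e$. The function $\mathcal K$ is analytic for $e<1$, where the $W_k$ decay exponentially with $|k|$.

To evaluate the brackets at a given ellipse, take a right-handed orthonormal frame $(\mathbf e_1,\mathbf e_2,\mathbf l)$ with $\mathbf l=\mathbf L/L$. By reflection in the orbital plane, brackets between in-plane and normal coordinates vanish there. The in-plane coordinates are those of the planar Kepler problem,
$$
r_1+ir_2=e^{i\Psi}\sum_k\zeta_ke^{ik\Theta},
$$
with $\Psi$ conjugate to $L$ and $\zeta_k(J,L)$ real. The normal coordinate is $r_3=-(L_1r_1+L_2r_2)/L_3$, with $\{L_1,L_2\}=L$. Setting $\epsilon_\pm=(\epsilon_1\mp i\epsilon_2)/2$, we obtain
$$
\mathcal K=|\epsilon_+|^2f(\omega_0)+|\epsilon_-|^2f(-\omega_0)+2\,\mathrm{Re}(\epsilon_+\bar\epsilon_-e^{2i\Psi})f_\times+|\boldsymbol\epsilon\cdot\mathbf l|^2f_\perp,\tag{4}
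$$
where
$$
\begin{aligned}
f&=\sum_k(k\partial_J+\partial_L)\frac{\zeta_k^2}{D_k},\qquad f_\perp=\sum_k\frac{\zeta_k^2-\zeta_{-k}^2}{2LD_k},\\
f_\times&=\sum_k\left[k\partial_J\frac{\zeta_k\zeta_{-k}}{D_k}+\frac{\zeta_k\partial_L\zeta_{-k}-\zeta_{-k}\partial_L\zeta_k}{D_k}\right].
\end{aligned}\tag{5}
$$

We need these sums to first order in $u=e^2=1-L^2/J^2$. The only terms of the standard elliptic expansions [6] that can contribute are, in units of $J^2$,
$$
\zeta_0=-\tfrac32e,\quad \zeta_1=1-\tfrac12e^2-\tfrac1{64}e^4,\quad \zeta_2=\tfrac12e-\tfrac38e^3,\quad \zeta_3=\tfrac38e^2,
$$
$$
\zeta_{-1}=\tfrac18e^2+\tfrac1{24}e^4,\quad \zeta_{-2}=\tfrac1{24}e^3 .
$$
With $w=\omega_0^2$ and $N=3/[2(w-1)^2(w-4)]$, they give
$$
\begin{aligned}
f={}&-\frac{9}{2\omega_0}+\frac4{\omega_0-1}-\frac3{(\omega_0-1)^2}+\frac1{2(\omega_0-2)}\\
&+u\Big[\frac9{4\omega_0}-\frac3{\omega_0-1}+\frac3{(\omega_0-1)^2}-\frac1{4(\omega_0-2)}-\frac3{(\omega_0-2)^2}+\frac9{8(\omega_0-3)}-\frac1{8(\omega_0+1)}\Big],\\
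f_\times={}&3Nu,\qquad f_\perp=\frac1{w-1}+N(w-1)u .
\end{aligned}\tag{6}
$$

Now put $\mathbf m=\mathbf e_1+i\mathbf e_2$, $\xi=\mathbf m\cdot\mathbf A$ and $\Sigma=\mathbf m\cdot S\mathbf m=4\bar\epsilon_+\epsilon_-$. One has
$$
|\epsilon_+|^2+|\epsilon_-|^2=\tfrac12(s-\mathbf l\cdot S\mathbf l),\qquad |\epsilon_+|^2-|\epsilon_-|^2=\alpha l_z,\qquad|\boldsymbol\epsilon\cdot\mathbf l|^2=\mathbf l\cdot S\mathbf l .
$$
Collecting terms, we find
$$
\begin{aligned}
\mathcal K/N&=\text{const}+h(\mathbf l)+\rho(\mathbf l)\,|\xi|^2+\tfrac32\mathrm{Re}(\Sigma\bar\xi^2)+O(u^2),\\
h&=b\,(\mathbf l\cdot S\mathbf l+2\kappa\alpha l_z),\\
\rho&=\sigma(s-\mathbf l\cdot S\mathbf l)+(w-1)\,\mathbf l\cdot S\mathbf l+\tau\alpha l_z,
\end{aligned}\tag{7}
$$
with
$$
b=w-7,\quad \kappa=\frac6{\omega_0b},\quad \sigma=-\frac{w^3-44w^2-137w+468}{2(w-4)(w-9)},\quad \tau=\frac{18(9w^2-13w-12)}{\omega_0(w-4)(w-9)}.\tag{8}
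$$
As checks, $\mathcal K\to s/\omega_0^2$ at high frequency, as for a free electron, and for $\alpha=0$, $\omega_0\to0$ one recovers the classical limit of the static Stark operator quoted below.

The result is stated in terms of
$$
\begin{aligned}
\gamma&=\kappa(3w-9-2\sigma)-\tau=-\kappa\,\frac{23w^2-44w-27}{w-9},\\
\mu^2&=\frac{\gamma^2+9(1-\kappa^2)}{b^2}=\frac{9(w^4+2084w^3-7714w^2+724w+14121)}{(w-7)^4(w-9)^2},
\end{aligned}\tag{9}
$$
$$
\rho_a=\sigma(1+\kappa^2)+(w-1)(\alpha^2-\kappa^2)+\tau\kappa,\qquad \rho_b=\sigma(1+\alpha^2)+\tau\alpha.\tag{10}
$$
A rotation by $\pi$ about the $x$ axis reverses $\alpha$, so we may choose its sign such that $\alpha\kappa>0$.

**Theorem 1.** *Let $\omega_0\ne\sqrt7$ be non-resonant, with $2\mu$ not a nonzero integer, and let $0<|\alpha|<1$. Assume one of the following:*

*(a) $|\alpha|>|\kappa|$ and $2|\rho_a|>3(1-\kappa^2)$;*

*(b) $|\alpha|<\min(|\kappa|,1/|\kappa|)$ and $2|\rho_b|>3(1-\alpha^2)$, and $\alpha$ avoids a set of isolated values depending on $\omega_0$.*

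*Then there are a constant $c>0$ and an interval of values of $(H_0^{eff}+\frac12)/F_0^2$ with the following property. For every $F_0>0$ and every static field with $|\mathbf E_0|<cF_0^2$, each energy surface in that interval contains a hyperbolic periodic orbit with a transverse homoclinic orbit.*

By the Smale–Birkhoff theorem, the secular motion then contains horseshoes and has positive topological entropy. It also has no second analytic constant of motion [7].

*Proof.* Set $\mathbf E_0=0$ at first, and absorb $F_0^2N/4$ into the time. Writing $K=\mathcal K/N$, the secular equations are
$$
\dot{\mathbf L}=\nabla_LK\times\mathbf L+\nabla_AK\times\mathbf A,\qquad \dot{\mathbf A}=\nabla_LK\times\mathbf A+\nabla_AK\times\mathbf L .
$$
Since $K$ is even in $\mathbf A$, the circular orbits $\mathbf A=0$ form an invariant sphere. On it $\dot{\mathbf l}=\nabla h\times\mathbf l$, which is the equation of a free gyrostat. A small eccentricity evolves according to
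$$
\dot\xi=-i\left[(2\rho+\Gamma)\xi+3\Sigma\bar\xi\right],\qquad \Gamma=\dot{\mathbf e}_1\cdot\mathbf e_2.\tag{11}
$$
We first show that, along a separatrix of the gyrostat, this equation takes the form
$$
b\,g\,\frac{d\xi}{d\varphi}=-i\,(D\xi+3\Sigma\bar\xi),\qquad\dot\varphi=b\,g(\varphi).\tag{12}
$$
Here $g$, $D$ and $\Sigma$ are trigonometric polynomials of degree one in an angle $\varphi$, and $g$ has two simple real zeros $\varphi_\pm$.

In case (a), introduce the unit vectors $\mathbf a=(\beta,0,-\alpha)$ and $\mathbf a'=(\beta,0,\alpha)$. Then $S=\alpha^2+\frac12(\mathbf a\mathbf a'^T+\mathbf a'\mathbf a^T)$ and
$$
h/b=\alpha^2+\kappa^2+(\mathbf a\cdot\mathbf l+\kappa)(\mathbf a'\cdot\mathbf l-\kappa).
$$
The separatrix consists of two circles. They cross at two saddles, which are exchanged by the rotation by $\pi$ about the $z$ axis. On the circle $\mathbf a\cdot\mathbf l=-\kappa$ we have $\dot{\mathbf l}=bg\,\mathbf a\times\mathbf l$, with $g=\mathbf a'\cdot\mathbf l-\kappa$.

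Let $\varphi$ be the angle of rotation about $\mathbf a$, and take $\mathbf e_1=(\mathbf a+\kappa\mathbf l)/\sqrt{1-\kappa^2}$. Then
$$
\Gamma=-\kappa\dot\varphi,\quad \mathbf l\cdot S\mathbf l=\alpha^2-\kappa^2-\kappa g,\quad \alpha l_z=\kappa+g/2,\quad \Sigma=(\mathbf m\cdot\mathbf a)(\mathbf m\cdot\mathbf a').
$$
This gives Eq. (12) with
$$
\begin{aligned}
g&=-2\kappa\beta^2+2|\alpha|\beta\sqrt{1-\kappa^2}\cos\varphi,\qquad D=2\rho_a-\gamma g,\\
\Sigma&=1-2\alpha^2+\kappa^2+\kappa g-i\,dg/d\varphi .
\end{aligned}\tag{13}
$$
At the zeros of $g$ one finds $|\Sigma|=1-\kappa^2$. Each of the two arcs between them is a heteroclinic orbit.

In case (b), the pole $l_z=1$ is a saddle, with separatrix $\mathbf l\cdot S\mathbf l=2\kappa\alpha(1-l_z)$. Put $\chi=\alpha\cos\frac\varphi2+i\sin\frac\varphi2$. A loop of the separatrix is parametrized by $1+l_z=2\kappa|\chi|^2/\alpha$, with the azimuth of $\mathbf l$ equal to $\Phi=\arg\chi$. The equation $\dot l_z=2b\beta^2l_xl_y$ gives $\dot\varphi=bg$, with $g=2\alpha(1-l_z)$.

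Take $\mathbf m=(\hat{\boldsymbol\vartheta}+i\hat{\boldsymbol\Phi})e^{-i\Phi}$, built from the spherical unit vectors at $\mathbf l$. Then
$$
\Gamma=(1+l_z)\dot\Phi=\kappa\dot\varphi,\qquad m_x=2\kappa\bar\chi\cos\tfrac\varphi2-1,\qquad m_y=\tfrac{2\kappa}{\alpha}\bar\chi\sin\tfrac\varphi2+i .
$$
Use $\Sigma=(m_x+i\alpha m_y)(m_x-i\alpha m_y)$ and write $\lambda=e^{i\varphi}$. We obtain Eq. (12) with
$$
\begin{aligned}
g&=4\alpha-2\kappa s+2\kappa\beta^2\cos\varphi,\qquad D=2\rho_b+\gamma g,\\
\Sigma&=\kappa(\kappa+1)(1-\alpha)^2\lambda+(1-2\kappa^2)\beta^2+\kappa(\kappa-1)(1+\alpha)^2/\lambda .
\end{aligned}\tag{14}
$$
At the zeros of $g$ we now have $\mathbf l=\hat{\mathbf z}$ and $|\Sigma|=\beta^2$. The arc containing $\varphi=0$ is a homoclinic orbit. The other arc is not a real orbit, but Eq. (12) is well defined on it.

In both cases the assumed inequality says that $\Omega^2=D^2-9|\Sigma|^2$ is positive at $\varphi_\pm$. The equilibria are therefore saddle-centers.

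Next we consider quadratic invariants of Eq. (12). The form $p|\xi|^2+\mathrm{Re}(q\bar\xi^2)$ is conserved if and only if
$$
b\,g\,\frac{dR}{d\varphi}=-i[M,R],\qquad R=\begin{pmatrix}p&q\\-\bar q&-p\end{pmatrix},\qquad M=\begin{pmatrix}D&3\Sigma\\-3\bar\Sigma&-D\end{pmatrix}.\tag{15}
$$
At $\varphi_\pm$ the exponents of this equation are $0$ and $\pm2i\Omega/(bg')$. None is a positive integer, so there is a unique solution $R_\pm$ that is holomorphic at $\varphi_\pm$ and equals $\mathrm{sgn}(D)M/\Omega$ there. For real $\varphi$ it represents a positive definite form with $p^2-|q|^2=1$. We call an arc *transparent* if $R_+=R_-$ on it.

A real orbit that is not transparent produces chaos. This mechanism is due to Lerman and Grotta Ragazzo [8]; its relation to monodromy and its heteroclinic version are given in Ref. [9]. We include the short argument.

Near a saddle-center there are analytic canonical coordinates in which the Hamiltonian depends only on $q_1p_1$ and $I=(q_2^2+p_2^2)/2$ [10]. Along the separatrix, the quadratic part of $2I$ is a conserved form with the same limit as $R_\pm$. Solutions of Eq. (12) are bounded, because $R_\pm$ is conserved and definite. The difference of the two forms is thus conserved and tends to zero, so they coincide.

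For energies slightly to one side of the equilibrium value, $q_1=p_1=0$, $I=I_0$ is a hyperbolic periodic orbit. Its unstable and stable manifolds cut local sections in the circles $I=I_0$. Carry these circles, one from each end of the arc, to a section at its middle, and divide the coordinates by $\sqrt{I_0}$. As $I_0\to0$ they converge in the $C^1$ sense to the ellipses on which the forms $R_+$ and $R_-$ equal 2. These ellipses are concentric and have equal areas. If they differ, they cross transversally at four points.

In case (b) the crossings are transverse homoclinic orbits. In case (a) they connect one periodic orbit to its image under the rotation by $\pi$ about $z$. The same rotation supplies the return connection, and the resulting transverse cycle again gives a transverse homoclinic orbit. Hyperbolicity and transversality persist under the perturbation $\mathbf E_0\cdot\mathbf A$ when $|\mathbf E_0|/F_0^2$ is small, uniformly on a closed interval of energies. It remains to find a real orbit that is not transparent.

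Suppose that both arcs are transparent. We use a monodromy argument in the spirit of Ziglin [11]. The solutions $R_\pm$ join into one solution $R$, holomorphic and single-valued near the circle $|\lambda|=1$. Continue $\bar\Sigma$ off this circle as a Laurent polynomial in $\lambda$. Equation (15) becomes
$$
b\,g\,\lambda\,\frac{dR}{d\lambda}=-[M,R].
$$
Its only other singular points are $\lambda=0$ and $\lambda=\infty$, and both are regular. Hence $R$ is a Laurent polynomial.

At both of these points, Eqs. (13) and (14) give $D^2/g^2\to\gamma^2$ and $\Sigma\bar\Sigma/g^2\to\kappa^2-1$. The limit of $M/(bg)$ therefore has eigenvalues $\pm\mu$. The highest and lowest powers of $\lambda$ in $R$ must then belong to $\{0,\pm2\mu\}$. By our assumption on $\mu$, $R$ is constant.

It follows that $M(\varphi)$ commutes with $R$, and so is a real multiple of $R$ for every real $\varphi$. Then $\Sigma(\varphi)$ stays on a straight line. This is impossible if the coefficients of $\lambda$ and $1/\lambda$ in $\Sigma$ have different moduli, because $\Sigma$ then traces a proper ellipse.

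In case (a) these coefficients are in the ratio $(\kappa+1):(\kappa-1)$, and $\kappa\neq0$. At least one arc is therefore not transparent. Both arcs are real orbits, so case (a) is proved.

In case (b) the moduli differ for all but at most two values of $\alpha$. However, only one arc is a real orbit, so we relate the two arcs by continuation in $\alpha$. Let $U_\pm$ be the monodromy matrices of the system for $(\xi,\bar\xi)$, for loops that start at $\varphi=0$, follow the arc and encircle $\varphi_\pm$. For a saddle-center, $U_\pm$ has the distinct eigenvalues $e^{2\pi\Omega/(bg')}$ and $e^{-2\pi\Omega/(bg')}$, and it commutes with $R_\pm(0)$. Thus $U_+$ and $U_-$ commute exactly when $R_+$ and $R_-$ are proportional. By positivity and normalization, this happens exactly when the arc is transparent.

Let $\mathcal I$ be the interval defined by $\alpha\kappa>0$ and $|\alpha|<\min(|\kappa|,1/|\kappa|)$. Substitute
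$$
\tan\frac\varphi2=Tv,\qquad T^2=\frac{\alpha(1-\kappa\alpha)}{\kappa-\alpha}.
$$
The arc becomes $-1<v<1$, and the coefficients of the system are rational in $\alpha$, $T$ and $v$. Apart from $v=\pm1$, the only singular points satisfy
$$
v^2=\frac{\kappa/\alpha-1}{\kappa\alpha-1}.
$$
This ratio is negative when $\alpha$ or $1/\alpha$ lies in $\mathcal I$. For $\mathrm{Im}\,\alpha>0$ it is never positive or zero, since its numerator and denominator have imaginary parts of opposite signs. These singular points therefore never meet the arc. Hence $[U_+,U_-]$ is holomorphic in $\alpha$ in the upper half-plane and across both real intervals.

Suppose that the transparent values of $\alpha$ accumulate inside $\mathcal I$. Then $[U_+,U_-]$ vanishes identically, and in particular at $1/\alpha$ for every $\alpha\in\mathcal I$. Under $\alpha\to1/\alpha$, $\varphi\to\varphi+\pi$, the functions $(g,D,\Sigma)$ of Eq. (14) become $(g,D,-\Sigma)/\alpha^2$. Together with $\xi\to i\xi$, this leaves Eq. (12) unchanged and exchanges the two arcs. Both arcs would then be transparent on a whole interval of $\alpha$, which we have excluded. The transparent values are therefore isolated. ∎

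The conditions of Theorem 1 cover a wide range of parameters. By Eq. (9), the frequencies excluded through $\mu$ can accumulate only at $\sqrt7$ and $3$. None lies above $\omega_0=8$, where $2\mu<1$.

For $\alpha\to0$ the inequality in (b) becomes $|\sigma|>3/2$, that is,
$$
(w^3-41w^2-176w+576)(w^3-47w^2-98w+360)>0 .
$$
This holds outside the windows $1.39<\omega_0<1.49$ and $6.68<\omega_0<6.99$. For $\omega_0>3$ we have $|\kappa|<1$, and (a) holds on all of $\kappa^2<\alpha^2<1$ except at most an interval of relative length $3/(w-1)$. This covers the second window.

Thus, at every non-resonant frequency outside the first window and a discrete set, the motion is chaotic for a whole interval of ellipticities. At high frequency it is chaotic for nearly all ellipticities. At the frequency $\omega_0=1.304$ of Ref. [3] one has $\kappa=-0.868$, $\sigma=-3.358$, $\tau=-6.647$ and $2\mu=1.68$. Case (b) then applies for $0<|\alpha|<0.39$, apart from isolated values.

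We now turn to the quantum problem. Any single Hermitian matrix commutes with complex conjugation in its own eigenbasis, so a symmetry is meaningful only if it survives a change of the field amplitudes. An anti-unitary operator that commutes with $H^{(1)}+H^{(2)}$ for two values of $|\mathbf E|/F^2$, at a fixed direction of $\mathbf E$, commutes with both terms. We place no other restriction on the operator. In particular, it may depend on $\omega$, $\alpha$ and the direction of $\mathbf E$.

**Theorem 2.** *Fix $n_0\ge3$, $\alpha$, $F\ne0$ and $\mathbf E\ne0$. For all but isolated frequencies in the range $0<\omega_0<n_0/2$, an anti-unitary operator commuting with $H^{(1)}$ and $H^{(2)}$ exists if and only if*
$$
\alpha(1-\alpha^2)E_xE_y=0.\tag{16}
$$

*Proof.* If $\alpha=0$, time reversal is such an operator. If $E_x=0$, $E_y=0$ or $|\alpha|=1$, we combine it with the reflection in a plane containing $\mathbf E$ and the $z$ axis. This plane is chosen as a coordinate plane in the first two cases.

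For the converse, take the axis 3 along $\hat{\mathbf E}=\mathbf E/|\mathbf E|$. Normalize the Runge–Lenz operator by $\mathbf L^2+\mathbf A^2=n_0^2-1$, so that $P\mathbf rP=-\frac32n_0\mathbf A$. The operators $\mathbf J=(\mathbf L+\mathbf A)/2$ and $\mathbf K=(\mathbf L-\mathbf A)/2$ are commuting spins of size $j=(n_0-1)/2$.

Let $\Pi_k$ project on the eigenvalue $n_0-1-k$ of $A_3=J_3-K_3$. An anti-unitary symmetry commutes with every $\Pi_k$. It therefore forces the following trace, an invariant of the Jarlskog type [12], to be real:
$$
\mathcal T=\mathrm{Tr}\,(\Pi_0H^{(2)}\Pi_1H^{(2)}\Pi_2H^{(2)}).\tag{17}
$$
By Eq. (2), $\mathrm{Im}\,\mathcal T$ extends to a meromorphic function of $\omega$ in the strip $|\mathrm{Re}\,\omega|<1/2n_0^2$. It suffices to show that its Laurent expansion at $\omega=0$ has a nonzero $1/\omega$ term.

We use Solov'ev's result [13] that a static field of strength $\mathcal E$ along $z$ gives, in second order, the operator
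$$
-\tfrac1{16}n_0^4\mathcal E^2\,(5n_0^2+31+24\mathbf L^2-21L_z^2+9A_z^2).
$$
The pole of $G$ at $\omega=0$ contributes a term proportional to $[\bar{\boldsymbol\epsilon}\cdot\mathbf A,\boldsymbol\epsilon\cdot\mathbf A]=-2\alpha L_z$. Hence
$$
\begin{aligned}
\frac{H^{(2)}}{F^2}&=-\frac{9n_0^2}{8\omega}\Lambda+\text{const}+\frac{3n_0^4}{8}Q+\omega V+O(\omega^2),\qquad\Lambda=\alpha L_z,\\
Q&=\mathbf J\cdot S\mathbf J+\mathbf K\cdot S\mathbf K+5\,\mathbf J\cdot S\mathbf K-4s\,\mathbf J\cdot\mathbf K .
\end{aligned}\tag{18}
$$
The operator $V$ has the form $i\alpha P(x\,\mathcal G\,y-y\,\mathcal G\,x)P$, where $\mathcal G$ is a real function of $H_{at}$.

Since $\Lambda$ changes $A_3$ by at most one unit, it cannot be the last factor in Eq. (17). The $1/\omega$ term of $\mathcal T$ therefore comes from the products $\Lambda\Lambda V$, $\Lambda QQ$ and $Q\Lambda Q$. The first is real, because $\Lambda$, $V$ and $A_3$ all commute with time reversal combined with the reflection in a plane containing $\hat{\mathbf z}$ and $\hat{\mathbf E}$. The other two sum to a nonzero real multiple of
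$$
\mathcal T'=\big\langle(\Lambda_{[1]}Q_{[1]}+Q_{[1]}\Lambda_{[1]})\psi\,\big|\,Q_{[2]}\psi\big\rangle .
$$
Here $\psi$ is the state with $J_3=j$, $K_3=-j$, and the subscript $[k]$ denotes the part of an operator that lowers $A_3$ by $k$.

Let $\boldsymbol\eta=\alpha\hat{\mathbf z}$, $\eta=\eta_1+i\eta_2$, $S_1=S_{13}+iS_{23}$ and $S_2=S_{11}-S_{22}+2iS_{12}$. Then
$$
\begin{aligned}
2\Lambda_{[1]}&=\eta J_-+\bar\eta K_+,\\
2Q_{[1]}&=S_1J_-(2J_3-1+5K_3)+\bar S_1K_+(2K_3+1+5J_3),\\
4Q_{[2]}&=S_2J_-^2+\bar S_2K_+^2-(3s+5S_{33})J_-K_+ .
\end{aligned}
$$
With $\Delta=\bar\eta S_1-\eta\bar S_1=2i\alpha(1-\alpha^2)\hat E_x\hat E_y$, this gives
$$
4(\Lambda_{[1]}Q_{[1]}+Q_{[1]}\Lambda_{[1]})\psi=-\left[(3n_0+1)(\eta S_1J_-^2-\bar\eta\bar S_1K_+^2)+3(n_0-2)\Delta\,J_-K_+\right]\psi .
$$
The vectors $J_-^2\psi$, $K_+^2\psi$ and $J_-K_+\psi$ are orthogonal. The first two have squared norm $2(n_0-1)(n_0-2)$, and the third has squared norm $(n_0-1)^2$.

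The relation $S\boldsymbol\eta=0$ gives $S_2\bar\eta=-(s-S_{33})\eta-2S_1\eta_3$. Therefore $\bar\eta\bar S_1S_2-\text{c.c.}=(s-S_{33})\Delta$, and we arrive at
$$
\mathcal T'=-\frac i8(n_0-1)(n_0-2)\left[(15n_0-7)s+(9n_0-17)S_{33}\right]\alpha(1-\alpha^2)\hat E_x\hat E_y.\tag{19}
$$
The square bracket is positive, since $S_{33}\ge0$. Unless Eq. (16) holds, $\mathrm{Im}\,\mathcal T$ is thus not identically zero, and its zeros are isolated. ∎

Together, the two theorems show that one non-resonant microwave field and a small static field with $E_xE_y\neq0$ give both chaotic secular motion and the loss of every anti-unitary symmetry. The SO(4) symmetry of the Coulomb problem supplies no hidden substitute for time reversal. The field amplitudes enter only through $|\mathbf E_0|/F_0^2$, so the chaos of the effective Hamiltonian persists for arbitrarily weak fields.

Several questions remain open. Horseshoes do not determine the volume of the chaotic region, and we have not estimated the constant $c$. The particular point computed in Ref. [3], with $\alpha=0.4$ and $E_0/F_0^2=0.7$, is not covered by Theorem 1. There, as in the window $1.39<\omega_0<1.49$, our method is limited by the need for a saddle-center among the circular orbits. The GUE statistics themselves still rest on the numerical results of Ref. [3] and on the conjecture of Ref. [1].

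**References**

[1] O. Bohigas, M. J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[2] K. Sacha, J. Zakrzewski and D. Delande, Phys. Rev. Lett. **83**, 2922 (1999); arXiv:nlin/0002014.

[3] K. Sacha, *Non-resonant driving of H atom with broken time-reversal symmetry*, arXiv:nlin/0005029.

[4] K. Sacha and J. Zakrzewski, Phys. Rev. Lett. **86**, 2269 (2001).

[5] M. Aßmann, J. Thewes, D. Fröhlich and M. Bayer, Nature Mater. **15**, 741 (2016); F. Schweiner, J. Main and G. Wunner, Phys. Rev. Lett. **118**, 046401 (2017).

[6] D. Brouwer and G. M. Clemence, *Methods of Celestial Mechanics* (Academic Press, 1961).

[7] J. Moser, *Stable and Random Motions in Dynamical Systems* (Princeton University Press, 1973), Chap. III.

[8] L. M. Lerman, Selecta Math. Sov. **10**, 297 (1991); C. Grotta Ragazzo, Commun. Math. Phys. **166**, 255 (1994). See also K. Yagasaki, Arch. Ration. Mech. Anal. **154**, 275 (2000).

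[9] J. J. Morales-Ruiz and J. M. Peris, Ann. Fac. Sci. Toulouse Math. **8**, 125 (1999); K. Yagasaki and S. Yamanaka, SIGMA **15**, 049 (2019).

[10] J. Moser, Commun. Pure Appl. Math. **11**, 257 (1958); H. Rüssmann, Math. Ann. **154**, 285 (1964).

[11] S. L. Ziglin, Funct. Anal. Appl. **16**, 181 (1982).

[12] C. Jarlskog, Phys. Rev. Lett. **55**, 1039 (1985).

[13] E. A. Solov'ev, Sov. Phys. JETP **58**, 63 (1983).
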